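# Strong correlations among heterogeneous agents: an exact threshold for arbitrary interaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider binary agents with a completely arbitrary system of interactions, to which random pair couplings are added on the complete graph. Whenever the strength of the arbitrary part lies below the de Almeida–Thouless line, a positive fraction of all pairs has connected correlations of order one in typical samples. A uniform field shows that this line cannot be moved, so it is the exact threshold valid for all networks at once. For flip-symmetric interactions, strong correlations appear below the critical noise level of the random part alone. Under a norm bound, their averaged histogram charges every subinterval of $(-1,1)$. The results apply to prescribed sign matrices after an arbitrarily small fraction of the signs has been reversed at random, and they can fail without this reversal. On a square-lattice cylinder of odd circumference no randomness is needed: for every sign pattern, suitably weighted votes at the two ends coincide in all ground states.

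## I. Introduction

Kondor et al. [1], building on Billoire et al. [2], studied numerically binary agents joined by couplings $\pm1$. When the interaction dominates the noise and the external field, they found a broad histogram of pair correlations, and a field on a single agent could affect the whole system. They concluded that strongly correlated clusters emerge for every interaction matrix, except for almost entirely negative ones. Their evidence came from random samples.

For random samples much is now known. In the Sherrington–Kirkpatrick (SK) model, zero-field correlations are weak above $T=1$ [3]. In a uniform field, the replica-symmetric solution fails below the de Almeida–Thouless (AT) line [4, 5], and Lopatto proved that it holds up to that line [6]. The Parisi measure below the line is described in [7], and Aronow and Lopatto identified it with the limiting overlap law [8].

These low-temperature results use Gaussian interpolation and the Parisi formula. Apart from the random couplings, they allow independent spins in a field, or additions that reduce to this case, such as a Curie–Weiss term [9]. Replica symmetry breaking has also been proved at sufficiently low temperature for long-range Gaussian chains in Gaussian fields [10]. None of these results applies to an arbitrary prescribed network.

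Here the prescribed part of the cost is any function of the agents' choices. It may contain a lattice, a small-world network, a dense sign matrix, many-body terms and idiosyncratic fields. The random part need not be Gaussian. We prove that the AT line is the exact universal threshold: no background of a given strength suppresses strong correlations more effectively than a uniform field.

The main step is to show that weak correlations force Plefka's stability condition [11] in every background. The link between the covariance matrix and a resolvent goes back to [11], and was made rigorous for the high-temperature SK model in [12]. We use it through one positivity argument, which needs no formula for the free energy.

Section II defines the model and states the main results. Section III proves the stability bound. Sections IV and V treat the complete graph without and with external fields. Section VI concerns the square lattice and its boundary conditions, and Section VII is a summary.

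## II. The model

The agents' choices form a vector $s\in\{\pm1\}^N$, with cost

$$E(s)=-U(s)-\sum_{i<j}g_{ij}s_is_j,\qquad g_{ij}=g_{ji}=\xi_{ij}/\sqrt N,\quad g_{ii}=0. \tag{1}$$

The *background* $U$ is an arbitrary deterministic real function. The $\xi_{ij}$, $i<j$, are independent, with mean zero and variance one. They are either standard Gaussian or bounded by a fixed constant. All estimates are uniform in $U$, but may depend on this constant and on the noise level $T=1/\beta$.

Brackets denote averages with weight $e^{-\beta E}$, and $s',s^1,s^2,\dots$ are independent replicas. The symbols $\mathbb P,\mathbb E$ refer to the couplings, and a bar denotes an average over agents. Put

$$m_i=\langle s_i\rangle,\quad K_{ij}=\langle s_is_j\rangle,\quad C_{ij}=K_{ij}-m_im_j,\quad c_i=1-m_i^2 .$$

We measure the strength of the correlations by

$$W=\frac1{N^2}\sum_{i,j}C_{ij}^2=\langle w\rangle,\qquad w=\frac{[(s^1-s^2)\cdot(s^3-s^4)]^2}{4N^2}\in[0,4]. \tag{2}$$

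If $W\ge\epsilon$, a fraction at least $\epsilon/2$ of the pairs has $|C_{ij}|\ge\sqrt{\epsilon/2}$. Moreover,

$$\langle s_j\mid s_i=1\rangle-\langle s_j\mid s_i=-1\rangle=2C_{ij}/c_i.$$

Thus a positive fraction of the agents can each move a positive fraction of the others.

Let $\Delta_i(s)=\frac12[U(s)|_{s_i=1}-U(s)|_{s_i=-1}]$ be the field that the background exerts on agent $i$. Define the *strength* $\mathcal B(U)$ by

$$\mathcal B(U)^2=\min\Big\{\frac1N\sum_i\max_s\Delta_i(s)^2,\ \ 2\max_s\frac1N\sum_i\Delta_i(s)^2\Big\}. \tag{3}$$

A uniform field $h\ge0$ has strength $h$. The second entry is useful for dense backgrounds.

For a standard Gaussian $z$, let $S_k(x,V)=\mathbb E\,\mathrm{sech}^{2k}(x+\sqrt V z)$. The AT field $h_{\rm AT}(T)$ is the smallest $h\ge0$ for which some $q\in[0,1]$ satisfies

$$S_1(\beta h,\beta^2q)=1-q,\qquad S_2(\beta h,\beta^2q)\le T^2. \tag{4}$$

It is positive for $T<1$. Indeed, at $h=0$ the choice $q=0$ violates the inequality, and a positive solution violates it by the strict Gaussian Poincaré inequality. As $T\to0$, $h_{\rm AT}(T)\sim\sqrt{2\log(1/T)}$ [4].

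**Theorem 1.** *Let $T<1$ and $B<h_{\rm AT}(T)$. Then*

$$\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\ \sup_{\mathcal B(U)\le B}\mathbb P(W\le\epsilon)=0 .$$

*For Gaussian couplings the conclusion is false at $B=h_{\rm AT}(T)$.*

**Theorem 2.** *Let $T<1$, and consider even backgrounds, $U(-s)=U(s)$, for which $C=K$.*

*(a) Without any restriction on the strength,*
$$\limsup_{N\to\infty}\sup_U\mathbb P(W\le\epsilon)=O(\epsilon^{1/4}).$$

*(b) Fix $B<\infty$ and a nonempty open interval $I\subset(-1,1)$. For large $N$, the expected fraction of pairs with $K_{ij}\in I$ is bounded below by a positive constant, uniformly over $\mathcal B(U)\le B$.*

To recover the model of [1], take any symmetric sign matrix $J^0$ with zero diagonal and any fields $h_i$. Reverse each coupling independently with probability $p\in(0,\frac12]$. The new couplings are

$$J_{ij}=(1-2p)J^0_{ij}+\sigma\xi_{ij},\qquad \sigma=2\sqrt{p(1-p)},$$

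with bounded $\xi_{ij}$. Dividing the cost by $\sigma\sqrt N$ gives (1), with

$$\mathcal B(U)\le\frac{\sqrt2}{\sigma\sqrt N}\Big[(1-2p)\|J^0\|+\big(\overline{h^2}\big)^{1/2}\Big].$$

Here $\|\cdot\|$ is the operator norm. In zero field, therefore, **every** $J^0$ produces strong correlations at noise levels $2T\sqrt{p(1-p)N}$ with $T<1$. We will see that this threshold is optimal for every $p$.

The random ensemble of [1] is the case $p=\frac12$. There Theorem 1 covers all idiosyncratic fields with root mean square at most $B\sqrt N$, for any $B<h_{\rm AT}(T)$.

## III. A stability bound for arbitrary backgrounds

**Proposition 3.** *For all $T>0$ and $\delta>0$, uniformly in $U$ and $\epsilon\in(0,1)$,*

$$\mathbb P\big(W\le\epsilon,\ \beta^2\,\overline{c^2}\ge1+\delta\big)\le O(\epsilon^{1/4})+o(1).$$

We will test $C$ against a resolvent of $g$ that is positive apart from boundedly many directions. If Plefka's condition $\beta^2\overline{c^2}\le1$ fails, integration by parts makes this test negative. Since $C$ is positive semidefinite, it must then have a macroscopic eigenvalue.

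Write $\tau(X)=N^{-1}\mathrm{Tr}X$ and $\omega(X)=N^{-1}\mathrm{Tr}(XC)$. Note that $|\omega(X)|\le\|X\|$ and $\|C\|\le N\sqrt W$.

Fix $\rho,\kappa\in(0,1)$ and $\eta>0$, and let

$$\mathcal D=\{b\in[\rho\kappa/2,\,2/\kappa]^N:\ \overline{b^2}=\rho^2\}.$$

For $b\in\mathcal D$, define

$$a_i=(1/b_i-\mathrm i\eta)^{-1},\qquad D=\mathrm{diag}(1/a_i+\bar a),\qquad G=(D-g)^{-1}.$$

We have $\mathrm{Im}\,a_i=\eta|a_i|^2$ and $|a_i|\le b_i$. Hence $D-g=M-\mathrm i\eta'$, where $M$ is real symmetric and

$$\eta'=\eta\big(1-\overline{|a|^2}\big)\ge\eta(1-\rho^2).$$

In particular, $\|G\|=O(1)$ for every value of $g$. We will choose $b$ depending on $g$, so we need bounds that hold for all $b$ simultaneously.

**Lemma 4.** *If $\eta$ is small enough, there is a constant $r$ such that, with probability tending to one, $M$ has at most $r$ negative eigenvalues for every $b\in\mathcal D$. Also, $\sup_{b\in\mathcal D}|\tau(G)-\bar a|\to0$ in probability.*

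*Proof.* First fix $b$, and put $1/b_i'=1/b_i-t$ for a small constant $t>0$. Then

$$\overline{b'}-t\le\bar b-t\Big(1-\frac{\rho^2}{1-2t/\kappa}\Big)=:\bar b-5\gamma,\qquad\gamma>0 .$$

For Gaussian $g$, add an independent $N(0,2/N)$ diagonal, whose norm tends to zero. On the unit sphere, the increments of $x^Tgx$ then have variance

$$\frac4N\big(1-(x\cdot y)^2\big)\le\frac4N|x-y|^2.$$

The Sudakov–Fernique inequality, with independent standard Gaussians $z_i$, gives

$$\mathbb E\lambda_{\max}\big(g-\mathrm{diag}(1/b_i')\big)\le\mathbb E\max_{x}\sum_i\Big(\frac{2z_ix_i}{\sqrt N}-\frac{x_i^2}{b_i'}\Big)+o(1)\le\overline{b'}+o(1).$$

This eigenvalue is within $o(1)$ of its Gaussian mean with probability tending to one. For Gaussian entries this is Gaussian concentration. For bounded entries, [14, Corollary 2.7] bounds the difference by $O(N^{-1/6}\log^{2/3}N)$ with probability at least $1-1/N$, whatever deterministic matrix is added to $g$.

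Choose $\eta$ so small that $\mathrm{Re}\,\bar a\ge\bar b-\gamma$ on $\mathcal D$. Then $\mathbb P(M\succeq3\gamma)\to1$, uniformly over fixed $b$.

Let $f_b$ be the Frobenius distance from $M$ to the convex set $\{X\succeq3\gamma\}$. It is a convex, $\sqrt{2/N}$-Lipschitz function of $\xi$, with median zero. Talagrand's inequality [15], or Gaussian concentration, yields

$$\mathbb P(f_b>R)\le4e^{-\mathrm{const}\cdot R^2N}.$$

Take a net in $\mathcal D$ of size $e^{O(N)}$ that approximates every $M$ within $\gamma$ in operator norm. For a large constant $R$, with probability tending to one, $f_b\le R$ throughout the net. If some $M$ has $r$ negative eigenvalues, the corresponding net point has $f_b\ge2\gamma\sqrt r$. This proves the first assertion.

For the second, take any deterministic sequence $b$, and pass to a subsequence along which its empirical law converges. By Pastur's theorem [16], $\tau(G)$ converges to the unique solution in the upper half-plane of the limiting form of

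$$t=\frac1N\sum_i\frac1{D_{ii}-t}.$$

The number $\bar a$ solves this equation exactly. Thus $\tau(G)-\bar a\to0$, uniformly over fixed $b$.

The real and imaginary parts of $x\mapsto(x-\mathrm i\eta')^{-1}$ are differences of convex Lipschitz functions. For such a convex function $f$, the quantity $\tau(f(M))$ is convex and $O(1/N)$-Lipschitz in $\xi$. Deviations of $\tau(G)$ of any fixed size therefore have probability at most $e^{-\mathrm{const}\cdot N^2}$, as in [17]. Another net finishes the proof. ∎

From now on we take

$$b_i=\rho\,(c_i+\kappa)\Big/\big(\overline{(c+\kappa)^2}\big)^{1/2},\qquad \zeta=\overline{ac}.$$

This $b$ lies in $\mathcal D$. Call a function of $m$ *regular* if it and its directional derivatives of order at most three, along vectors in $[-2,2]^N$, are bounded uniformly in $N$. Coordinates, averages and smooth compositions preserve regularity. So $a_i$, $D_{ii}$ and $\zeta$ are regular.

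Let $\psi=\chi_0(W/\epsilon)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals one on $[0,1]$, and vanishes on $[2,\infty)$.

**Lemma 5.** *If $A$ is diagonal with uniformly regular entries $A_i$, then*

$$\mathbb E\,\psi\big[\omega(AgG)-\tau(G)\,\omega(AG)-\beta\,\overline{Ac}\;\omega(G)\big]=O(\epsilon^{1/4}+N^{-1/2}).$$

*Proof.* Put $v=s-m$, $v'=s'-m$ and $F_{ij}=\psi\langle A_iv_i(Gv)_j\rangle$. Then

$$\psi\,\omega(AgG)=\frac1N\sum_{i\ne j}g_{ij}F_{ij}.$$

Write $\partial=\partial/\partial g_{ij}$. For a function $f$ of $s$ alone,

$$\partial\langle f\rangle=\beta\langle f(s)(s_is_j-s_i's_j')\rangle.$$

In particular,

$$\partial m=\beta\langle v's_i's_j'\rangle,\qquad \partial W=\beta\Big\langle w\Big(\sum_{l=1}^4s_i^ls_j^l-4s_i^5s_j^5\Big)\Big\rangle .$$

At fixed $m$, we have $\partial G=G(e_ie_j^T+e_je_i^T)G$.

The first three derivatives of $W$ are $O(W)$, so those of $\psi$ are $O(1)$. By these rules, $\partial^kF_{ij}$ for $k\le3$ is a sum of boundedly many replica averages of a bounded factor times $u_i$ or $u_j$. Here $u$ is a vector of length $O(\sqrt N)$ that does not depend on $i,j$. Consequently, for every $g$,

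$$\sum_{i\ne j}|\partial^2F_{ij}|=O(N^2),\qquad|\partial^3F_{ij}|=O(\sqrt N).$$

For bounded entries, Taylor's formula gives

$$\mathbb E\,g_{ij}F_{ij}=\frac1N\mathbb E\,\partial F_{ij}+O(N^{-3/2})\,\mathbb E|\partial^2F_{ij}|+O(N^{-2})\sup|\partial^3F_{ij}|.$$

For Gaussian entries the error terms are absent. In both cases,

$$\mathbb E\,\psi\,\omega(AgG)=\mathbb E\,\frac1{N^2}\sum_{i\ne j}\partial F_{ij}+O(N^{-1/2}).$$

Including $i=j$ in the formula for $\partial F_{ij}$ changes the right side by $O(1/N)$.

We will use the following bound. If $|u|=O(\sqrt N)$ and $u$ does not depend on $s$, then

$$\langle|u\cdot v|\rangle\le\|C\|^{1/2}|u|=O(NW^{1/4}). \tag{5}$$

We only need to consider $W\le2\epsilon$. Define

$$P(s,y)=N^{-2}(v^TAy)(y^TGv).$$

The sum $N^{-2}\sum_{i,j}\partial F_{ij}$ has four parts.

1. The explicit dependence of $G$ on $g$ contributes $G_{jj}(Gv)_i+G_{ji}(Gv)_j$. After summation this gives $\psi\,\tau(G)\omega(AG)+O(1/N)$.

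2. The Boltzmann weight contributes $\beta\psi\langle P(s,s)-P(s,s')\rangle$. The second term is $O(\epsilon^{1/4})$ by (5). In the first, use $v^TAs=N\overline{Ac}-v^TAm$ and $\langle s^TGv\rangle=N\omega(G)$. By (5), the total is $\beta\psi\,\overline{Ac}\,\omega(G)+O(\epsilon^{1/4})$.

3. The dependence of $v,A,G$ on $m$ contributes $\beta\psi\langle v'\cdot\nabla_mP(s,s')\rangle$. The product rule leaves one of the two factors of $P$ undifferentiated. That factor obeys (5), and the differentiated one is $O(N)$. This part is $O(\epsilon^{1/4})$.

4. The cutoff contributes terms $O(\epsilon^{-1})\langle wP(s,s^l)\rangle$, with $s$ independent of $s^1,\dots,s^5$. Average over $s$ first, using (5), and then use $\langle w\rangle\le2\epsilon$. This part is also $O(\epsilon^{1/4})$.

Adding the four parts proves the lemma. ∎

*Proof of Proposition 3.* We have

$$\mathrm{Re}\,\zeta\ge\frac{\overline{bc}}{1+4\eta^2/\kappa^2},\qquad \overline{bc}\ge\rho\Big(\big(\overline{c^2}\big)^{1/2}-\kappa\Big).$$

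Choose $\rho$ near one, then $\kappa$ and $\eta$ small, so that $\beta^2\overline{c^2}\ge1+\delta$ implies $\beta\,\mathrm{Re}\,\zeta\ge1+2\delta'$ for some $\delta'>0$.

Let $\chi\in[0,1]$ be a smooth function of $\beta\,\mathrm{Re}\,\zeta$ that vanishes below $1+\delta'$ and equals one above $1+2\delta'$. Apply Lemma 5 to

$$A=\frac{\chi}{1-\beta\zeta}\,\mathrm{diag}(a).$$

Since $gG=DG-I$,

$$\mathrm{diag}(a)\,gG=G+\bar a\,\mathrm{diag}(a)G-\mathrm{diag}(a).$$

The terms containing $\omega(\mathrm{diag}(a)G)$ cancel up to $o(1)$, by Lemma 4. What remains is

$$\mathbb E\,\psi\chi\Big[\omega(G)+\frac{\zeta}{\beta\zeta-1}\Big]=O(\epsilon^{1/4})+o(1). \tag{6}$$

Where $\chi\ne0$, the fraction equals $T[1+(\beta\zeta-1)^{-1}]$, whose real part is at least $T$.

On the event of Lemma 4, the matrix $\mathrm{Re}\,G=M(M^2+\eta'^2)^{-1}$ has at most $r$ negative eigenvalues. Since $C\succeq0$,

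$$\mathrm{Re}\,\omega(G)\ge-\frac{r\|C\|}{N\eta'}\ge-\frac r{\eta'}\sqrt W .$$

The real part of (6) now gives $T\,\mathbb E\,\psi\chi\le O(\epsilon^{1/4})+o(1)$, as required. ∎

## IV. The distribution of correlations without an external field

For an even background, $m=0$ and $c_i=1$. Theorem 2(a) is therefore immediate from Proposition 3. For the histogram we need a standard cavity comparison.

**Lemma 6.** *Let $\langle\cdot\rangle^*$ be the average with the random couplings at one or two given agents set to zero. There is a random variable $\Lambda$, with each moment bounded uniformly, such that every function $f$ of at most four replicas satisfies*

$$\langle|f|\rangle\le\Lambda(\langle f^2\rangle^*)^{1/2},\qquad\langle|f|\rangle^*\le\Lambda\langle f^2\rangle^{1/2}.$$

*Proof.* The relative density is $\varrho=e^X/\langle e^X\rangle^*$, where $X(s)$ is the removed part of $-\beta E$. For each $s$, the variable $X(s)$ is uniformly sub-Gaussian and independent of the starred measure. Also,

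$$\langle\varrho^2\rangle^*\le\langle e^{2X}\rangle^*(\langle e^{-X}\rangle^*)^2,\qquad\langle\varrho^{-2}\rangle=\langle e^X\rangle^*\langle e^{-X}\rangle^*.$$

Both quantities have bounded moments by Jensen's inequality. Now apply Cauchy–Schwarz. ∎

*Proof of Theorem 2(b).* Choose a pair $i\ne j$ uniformly at random, and let $\nu$ be its starred measure. Here $W=\langle(s^1\cdot s^2/N)^2\rangle$. Part (a), Lemma 6 and evenness give a constant $\alpha>0$ with

$$\mathbb E\,\nu^{\otimes2}(s^1\cdot s^2\ge2\alpha N)\ge3\alpha .$$

Call $s$ *good* if $|\Delta_i(s)|$, $|\Delta_j(s)|$ and $|\Delta_j(s^{(i)})|$ are all at most $L$, where $s^{(i)}$ has $s_i$ reversed. By (3), every $s$ is good for all but a fraction $O(B^2/L^2)$ of the pairs. Lemma 6 then gives $\mathbb E\,\nu(s\text{ not good})\le\alpha$ for a large constant $L$.

Thus, with probability at least $\alpha$, there is a configuration $x$, determined by the pair and $\nu$, such that

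$$\nu(x\cdot s\ge2\alpha N,\ s\text{ good})\ge\alpha.$$

Set $x_i=x_j=0$. Changing $s_i,s_j$ in a good configuration multiplies its weight by at least $e^{-4\beta L}$. For large $N$, both events

$$\mathcal A_\pm=\{s_i=1,\ s_j=\pm1,\ x\cdot s\ge\alpha N\}$$

therefore have $\nu$-probability at least $\alpha'=\alpha e^{-4\beta L}/4$.

Fix such a $\nu$ and restore the removed couplings. We may drop $g_{ij}$ and replace the others by Gaussians. Indeed, the first three derivatives of $K_{ij}$ in each coupling are bounded. Lindeberg replacement thus changes the expectation of any fixed smooth function of $K_{ij}$ by $O(N^{-1/2})$.

The vectors $u_\pm=(g_{ik}\pm g_{jk})_{k\ne i,j}$ are now independent Gaussians. Evenness gives

$$2\,\mathrm{artanh}\,K_{ij}=f_+-f_-,\qquad f_\pm=\log\nu\big(e^{\beta u_\pm\cdot s};\ s_i=1,\ s_j=\pm1\big).$$

Decompose $u_\pm=t_\pm x/N+u_\pm^\perp$. The independent Gaussians $t_\pm$ have variance $2+o(1)$, and $f_\pm$ is $\beta$-Lipschitz in $t_\pm$.

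At $t_\pm=0$ we have $\mathbb Ee^{f_\pm}\le e^{\beta^2}$. For $t_\pm\ge0$, Jensen's inequality on $\mathcal A_\pm$ gives

$$f_\pm\ge\log\alpha'+\beta\alpha t_\pm+\beta u_\pm^\perp\cdot\nu(s\mid\mathcal A_\pm).$$

The last term has bounded variance. So there is a constant $L'$ such that, with probability at least $\frac12$ over $u_\pm^\perp$,

$$f_\pm|_{t_\pm=0}\le L',\qquad f_\pm\ge\beta\alpha t_\pm-L'\quad\text{for all }t_\pm\ge0.$$

For a large constant $t_0$, the correlation $K_{ij}$ then exceeds the midpoint of $I$ at $(t_+,t_-)=(t_0,0)$ and lies below it at $(0,t_0)$. It equals the midpoint somewhere in $[0,t_0]^2$. By the Lipschitz bound, it stays in the middle half of $I$ on a disc of fixed radius. This disc has Gaussian probability bounded below. A smooth test function supported in $I$ completes the proof. ∎

**The threshold is optimal for every $p$.** Take all off-diagonal entries of $J^0$ equal to $-1$. Then $U=-\lambda[(\sum_is_i)^2-N]/\sqrt N$ with a constant $\lambda\ge0$. Put

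$$\Phi(t)=\frac1N\mathbb E\log\sum_s\exp\Big(\beta U+t\sum_{i<j}g_{ij}s_is_j\Big).$$

Lindeberg replacement changes $\Phi$ by $O(N^{-1/2})$, so its limit can be computed with Gaussian couplings. We have $U\le\lambda\sqrt N$. In the zero-field SK model, gauge symmetry gives $\mathbb E\langle U\rangle_{\rm SK}=0$. By Jensen's inequality, $\Phi$ thus has the same limit as in the SK model, namely $\log2+t^2/4$ for $t<1$ [3].

For $\beta<1$, convexity gives $\Phi'(\beta)\to\beta/2$. Integration by parts gives $\Phi'(\beta)=\frac\beta2(1-\mathbb EW)+O(N^{-1/2})$. Hence $\mathbb EW\to0$ for $T>1$.

**The random reversals cannot be omitted.** We use Paley's matrices, which are related to the deterministic glass models of [18]. Let $n\equiv1\pmod4$ be prime, and choose a vector $x$ on each of the $N=n+1$ lines of $\mathbb F_n^2$. Let $J_{xy}$ be the quadratic character of $\det(x,y)$. Then $J$ is symmetric, $J^2=nI$ and $\mathrm{Tr}J=0$.

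The group $SL_2(\mathbb F_n)$ permutes the lines 2-transitively and preserves $J$ up to sign changes of the agents. So $J_{xy}K_{xy}$ has the same value $\gamma$ for all $x\ne y$, and $K=I+\gamma J$. Since $K\succeq0$, we get $|K_{xy}|\le n^{-1/2}$ for $x\neq y$ at **every** noise level. The equation $J^2=nI$ forces the two signs to be asymptotically balanced. The universal claim in [1] is thus false as stated.

## V. Correlations in an external field

*Proof of Theorem 1.* Suppose the first assertion fails. We will find a uniform field $h\le B$ that satisfies (4).

Along a subsequence of backgrounds, $W$ converges in law to a variable with an atom $p_0>0$ at zero. We may also assume that the same entry of (3) is at most $B^2$ throughout. Choose $\epsilon_N\to0$ so slowly that $\mathcal E=\{W\le\epsilon_N\}$ has probability tending to $p_0$.

*Step 1: removing one row.* A superscript $i$ will refer to the system with the random couplings at agent $i$ removed. Put $\mathcal E^i=\{W^i\le\epsilon_N^{1/4}\}$. By (2) and Lemma 6,

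$$W^i\le2\Lambda\sqrt W,\qquad W\le2\Lambda\sqrt{W^i}.$$

The first bound shows that $\mathcal E\subset\mathcal E^i$ up to probability $o(1)$. The second shows that $W\to0$ in probability on $\mathcal E^i$, so $\mathbb P(\mathcal E^i)\le p_0+o(1)$. The two events therefore agree up to probability $o(1)$, uniformly in $i$. Note that $\mathcal E^i$ is independent of row $i$.

Define

$$q^i=|m^i|^2/N,\qquad\tanh\beta\theta_i=\langle s_i\rangle^i,\qquad X=\beta s_i\sum_jg_{ij}s_j,\qquad Y=\beta\sum_jg_{ij}m_j^i .$$

On $\mathcal E^i$, both $s\cdot s'/N$ and $s\cdot m^i/N$ are within $o(1)$ of $q^i$ in mean square under $\langle\cdot\rangle^i$. Lemma 6 gives $\overline{m^2}-q^i\to0$ in probability there.

We now make the usual cavity computation [13]. Let $|f(s)|\le1$, with $f$ independent of row $i$, and let $\mathbb E_i$ average over that row. On $\mathcal E^i$,

$$\mathbb E_i\Big(\langle fe^X\rangle^i-e^{\beta^2(1-q^i)/2}\langle fe^{s_iY}\rangle^i\Big)^2=o(1).$$

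To check this, expand the square and use

$$\mathbb E_i\exp\Big(\sum_jg_{ij}x_j\Big)=e^{|x|^2/2N}\big(1+O(N^{-1/2})\big)$$

for bounded coordinates $x_j$. Each of the three products equals $\langle f(s)f(s')e^{\beta^2(1+s_is_i'q^i)}\rangle^i+o(1)$, so they cancel.

Since $Y$ is tight and $\langle e^{s_iY}\rangle^i\ge e^{-|Y|}$, we obtain

$$\langle f\rangle=\frac{\langle fe^{s_iY}\rangle^i}{\langle e^{s_iY}\rangle^i}+o(1),\qquad m_i=\tanh(\beta\theta_i+Y)+o(1), \tag{7}$$

in probability on $\mathcal E^i$. For smooth test functions, Lindeberg replacement allows us to replace $Y$ by $\beta\sqrt{q^i}\,z$.

*Step 2: the effective fields.* Choose $i$ uniformly and condition on $\mathcal E^i$. Along a further subsequence, $(q^i,|\theta_i|)$ converges in law to some $(Q,\Theta)\in[0,1]\times[0,\infty]$. We claim that

$$\mathbb E\Theta^2\le B^2. \tag{8}$$

In the system without row $i$, the conditional mean of $s_i$ given the other choices is $\tanh\beta\Delta_i$. Hence $|\theta_i|\le\max_s|\Delta_i|$. This proves (8) when the first entry of (3) applies.

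For the second entry, let $\varsigma$ be the sign of $\theta_i$, with $\varsigma=1$ if $\theta_i=0$. Then

$$e^{-2\beta|\theta_i|}=\langle e^{-2\beta\varsigma\Delta_i}\mid s_i=\varsigma\rangle^i\ge\langle e^{-2\beta|\Delta_i|}\mid s_i=\varsigma\rangle^i .$$

The conditioning event has probability at least $\frac12$ under $\langle\cdot\rangle^i$. By (7), dropping the superscript on the right costs $o(1)$ in probability. Jensen's inequality gives, for every fixed $L$,

$$\langle\mathbf 1_{s_i=\varsigma}\rangle\min(\theta_i^2,L^2)\le\langle\Delta_i^2\rangle+o(1).$$

Again by (7), $\mathbb E_i\langle\mathbf 1_{s_i=\varsigma}\rangle\ge\frac12-o(1)$. Take expectations on $\mathcal E$, average over $i$, and let $L\to\infty$. This proves (8).

For continuous $\varphi$ and $k=1,2$, Step 1 gives

$$\mathbb E\big[\varphi(\overline{m^2})\,\overline{c^k}\mid\mathcal E\big]\longrightarrow\mathbb E\big[\varphi(Q)\,S_k(\beta\Theta,\beta^2Q)\big].$$

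We have $\bar c=1-\overline{m^2}$. By Proposition 3, $\overline{c^2}\le T^2+o(1)$ in probability on $\mathcal E$. Condition on $Q$ and use (8). We find a value $q$, and a law for $\Theta$, such that with $V=\beta^2q$,

$$\mathbb E\Theta^2\le B^2,\qquad\mathbb ES_1(\beta\Theta,V)=1-q,\qquad\mathbb ES_2(\beta\Theta,V)\le T^2. \tag{9}$$

*Step 3: the uniform field is extremal.* We need two convexity properties, for fixed $V$ and $x\ge0$.

First, $S_1(x,V)$ is a strictly decreasing convex function of $x^2$. Indeed,

$$\mathrm{sech}^2y=\prod_{n\ge1}\Big(1+\frac{y^2}{\pi^2(n-1/2)^2}\Big)^{-2}$$

is a positive mixture of functions $e^{-ty^2}$. Gaussian convolution preserves this form.

Second, $S_2$ is a convex function of $S_1$. For $V=0$, this follows from $S_2=S_1^2$. For $V>0$ and $x>0$,

$$-\partial_xS_k=\frac{4k\,e^{-x^2/2V}}{\sqrt{2\pi V}}\int_0^\infty\mathrm{sech}^{2k}y\,\tanh y\;e^{-y^2/2V}\sinh(xy/V)\,dy .$$

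Thus $dS_2/dS_1$ is twice the mean of $\mathrm{sech}^2y$ under the density proportional to the $k=1$ integrand. For $x'>x$, the ratio $\sinh(x'y/V)/\sinh(xy/V)$ increases in $y$. The mean of the decreasing function $\mathrm{sech}^2y$ therefore decreases with $x$. Since $S_1$ also decreases with $x$, convexity follows.

Choose $h\ge0$ with $S_1(\beta h,V)=\mathbb ES_1(\beta\Theta,V)=1-q$. The first property, Jensen's inequality and (9) give $h\le B$. The second gives

$$S_2(\beta h,V)\le\mathbb ES_2(\beta\Theta,V)\le T^2.$$

So $h$ satisfies (4), contradicting $B<h_{\rm AT}(T)$.

*Sharpness.* Take Gaussian couplings and $U=h_{\rm AT}(T)\sum_is_i$. For a positive uniform field satisfying (4), the Parisi measure is $\delta_q$ [6, Theorem 1.1 and Remark 6.2]. The law of $s^1\cdot s^2/N$ converges to the Parisi measure [8]. By (2), $W\to0$ in probability. ∎

The background in Theorem 1 may contain any symmetry-breaking fields within the strength bound. The correlations it provides therefore cannot be attributed to the global reversal of all choices.

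## VI. The square lattice and the role of boundary conditions

On the square lattice, a spanning correlation can be forced for every realization, with no random reversals. Consider the cylinder $\mathbb Z_L\times\{1,\dots,H\}$, with $L\ge3$, $H\ge2$, free ends, nearest-neighbour couplings $J=\pm1$ and no field. At $T=0$ we average uniformly over ground states.

It is known that a domain wall around an odd cylinder cannot have zero energy; see, for example, [19]. The next theorem turns this parity effect into a statement about pair correlations.

**Theorem 7.** *Let $L$ be odd. For every $H$ and every $J$, there are signs $w_x$ on the two end rings such that all ground states satisfy*

$$\sum_{x\in\rm top}w_xs_x=\sum_{y\in\rm bottom}w_ys_y\ne0. \tag{10}$$

*Consequently, at $T=0$,*

$$\sum_{x\in{\rm top},\,y\in{\rm bottom}}|K_{xy}|\ge1,$$

*however long the cylinder is. For every even $L$, there is a pattern for which all these correlations vanish.*

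*Proof.* Obtain $J'$ by reversing the couplings between columns $L-1$ and $0$. Fix a ground state $s'$ of $J'$, and let $s$ be any ground state of $J$. Let $\Gamma$ be the set of bonds satisfied in exactly one of $(J,s)$ and $(J',s')$.

Every plaquette contains an even number of bonds of $\Gamma$, and each end ring contains an odd number. At plaquettes with four such bonds, pair adjacent ones. This splits $\Gamma$ into non-crossing dual loops and paths that end on the boundary. An odd number of the paths join the two ends.

If a cut is contained in $\Gamma$, the sum of $J_{xy}s_xs_y$ over it is nonnegative by the optimality of $s$. It is nonpositive by the optimality of $s'$. It therefore vanishes, and the cut has even size.

Every loop is a cut. So is every path that returns to its own end, and so is the union of any two end-to-end paths. All end-to-end paths thus have length congruent to $|\Gamma|$ modulo two. This parity is determined by the two ground-state costs, and does not depend on $s$.

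Unroll the cylinder, and put

$$t_{j,k}=(-1)^{\lfloor j/L\rfloor}(ss')_{j\bmod L,\,k}.$$

The lift of $\Gamma$ is exactly the set of bonds across which $t$ changes sign. Along either side of a lifted path, $t$ is constant. Since $L$ is odd, the sequences $y_j=(-1)^jt_{j,1}$ and $z_j=(-1)^jt_{j,H}$ have period $L$. Summing over one period,

$$\sum_jy_j=\frac12\sum_j(y_j+y_{j+1})=\sum_{j:\ t_{j,1}\ne t_{j+1,1}}y_j .$$

The last sum runs over the path endpoints on the top ring. The same identity holds for $z$ on the bottom ring.

Consider a lifted path from the top bond $(j,j+1)$ to the top bond $(j',j'+1)$, with $j<j'$. Its length is even, so $j'-j$ is even. Also $t_{j,1}=t_{j'+1,1}=-t_{j',1}$. Its contributions $y_j$ and $y_{j'}$ cancel. Paths returning to the bottom cancel in the same way.

An end-to-end path from the top bond $(j,j+1)$ to the bottom bond $(j',j'+1)$ has length congruent to $H+j'-j$ modulo two. It also has $t_{j,1}=t_{j',H}$. Hence $y_j=(-1)^{H+|\Gamma|}z_{j'}$. Summing gives

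$$\sum_{j=0}^{L-1}(-1)^js'_{j,1}s_{j,1}=(-1)^{H+|\Gamma|}\sum_{j=0}^{L-1}(-1)^js'_{j,H}s_{j,H}.$$

This is (10), with weights independent of $s$. Both sides are odd integers, so their product is at least one. Averaging this product proves the correlation bound.

For even $L$, let the couplings between rows 1 and 2 alternate in sign, and let all others be positive. The $L$ plaquettes between these rows are frustrated, so at least $L/2$ bonds are unsatisfied. Equality holds exactly when row 1 is constant and the remaining rows are jointly constant. The relative sign of the two parts is free, and all end-to-end correlations vanish. ∎

Thus the weighted majorities at the two ends of an odd cylinder always agree in a ground state. At positive noise, (10) fails with probability at most $2^{LH}e^{-2/T}$, since every excitation costs at least two.

## VII. Summary

The strong correlations observed in [1] do not require a background of any special form. Once random pair couplings are present, they appear in typical samples for every background whose strength is below the AT line. That line is the best possible universal bound. For a prescribed sign matrix in zero field, with a fraction $p$ of the couplings reversed at random, the optimal universal threshold is $2\sqrt{p(1-p)N}$. Under a norm bound, the averaged histogram has full support below this threshold. Paley's matrices show that some perturbation is necessary on the complete graph, whereas on an odd cylinder parity alone links the two ends.

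Several questions are not settled here. In a field, we prove that connected correlations are macroscopic, but not that their histogram has full support. Sharpness of the AT line is established for Gaussian couplings. The lattice theorem concerns the end rings at zero or very small noise, and does not determine the decay of correlations in the bulk.

## References

1. I. Kondor, I. Csabai, G. Papp, E. Mones, G. Czimbalmos and M. C. Sándor, *Strong random correlations in networks of heterogeneous agents*, arXiv:1210.3324.
2. A. Billoire, I. Kondor, J. Lukic and E. Marinari, *Large random correlations in individual mean field spin glass samples*, arXiv:1010.3237.
3. M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. 112 (1987) 3.
4. J. R. L. de Almeida and D. J. Thouless, J. Phys. A 11 (1978) 983.
5. F. L. Toninelli, Europhys. Lett. 60 (2002) 764.
6. P. Lopatto, *Replica symmetry up to the de Almeida–Thouless line in the Sherrington–Kirkpatrick model*, arXiv:2604.11921.
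7. P. Lopatto, *Parisi measure of the Sherrington–Kirkpatrick model with external field*, arXiv:2610.00127.
8. P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.
9. W.-K. Chen, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014) 63.
10. S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses*, arXiv:2612.47081.
11. T. Plefka, J. Phys. A 15 (1982) 1971.
12. C. Brennecke, A. Schertzer, C. Xu and H.-T. Yau, Probab. Math. Phys. 5 (2024) 131.
13. M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. I, Springer, 2011, Chapter 1.
14. T. Brailovskaya and R. van Handel, *Universality and sharp matrix concentration inequalities*, arXiv:2201.05142.
15. M. Talagrand, Publ. Math. IHÉS 81 (1995) 73.
16. L. A. Pastur, Theor. Math. Phys. 10 (1972) 67.
17. A. Guionnet and O. Zeitouni, Electron. Commun. Probab. 5 (2000) 119.
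18. E. Marinari, G. Parisi and F. Ritort, J. Phys. A 27 (1994) 7647.
19. R. Fisch, *Aspect-ratio scaling of domain wall entropy for the 2D ±J Ising spin glass*, arXiv:cond-mat/0703137.
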